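# Optimal Share Size and Efficient Constructions for Perfectly Anonymous Secret Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the share size and the efficiency of perfectly anonymous $(t,r,n)$ secret sharing. In such a scheme any $t$ shares are exactly uniform, and any $r$ shares, given as an unordered multiset, always determine the secret. Outside degenerate cases, the known schemes need $r>2t$ and have no efficient reconstruction algorithm.

For every gap $g=r-t\ge 1$ we construct an explicit scheme for $\ell$-bit secrets with shares of $\ell/g+O((r/g)\log n)$ bits. Sharing and reconstruction never err and take expected polynomial time. When $g$ and $n-r$ are linear in $n$ and $t\ge2$, we determine the optimal share size up to an additive constant: it is $\ell/g+\log n\pm O(1)$ for all $\ell\le 2^n$. We also show that linear schemes with $r<n$ need $r\ge 2t$. The explicit scheme builds on an idea of Con, Shpilka and Tamo from insertion-deletion codes, which stores an index as the ratio of two field elements.

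## 1 Introduction

Secret sharing distributes a secret among $n$ parties so that any $t$ of them learn nothing and any $r$ of them can recover it. Polynomial interpolation solves this problem for all $t<r$ [Sha79, BM84]. An $\ell$-bit secret then costs about $\ell/(r-t)$ bits per party, which is optimal. Interpolation, however, needs to know which party supplied each share.

In some applications this is unacceptable. In the protocols of Eldridge et al. [EBG+24] for detecting unwanted location trackers, a small collection of shares must not reveal where its members came from. Bishop, Green, Ishai, Jain and Lou [BGI+25] formalized this as *fully anonymous secret sharing*. In the strongest version, small sets of shares are exactly uniform, and reconstruction never fails although it receives no identities. These requirements pull in opposite directions. Uniform shares cannot display reliable indices, and with positive probability $t$ of them are even identical.

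Con [Con24] connected this problem to linear codes for insertions and deletions (insdel codes), and obtained the first perfect ramp schemes. The route through linear codes runs into the half-Singleton bound [CGHL21], which forces $r>2t$. It has also produced no efficient reconstruction for general $t$, a problem that Con poses explicitly. We ask how short the shares can be for given $t$, $r$ and $n$, and whether short shares can be achieved efficiently.

### 1.1 Basic definitions and notation

We write $[n]=\{1,\dots,n\}$, and $\log$ is in base $2$. The restriction of a word $u$ to a set $A$ of coordinates is $u_A$. A distribution on $\Sigma^n$ is *$t$-wise uniform* if its restriction to any $t$ coordinates is uniform. For multisets $Z,Z'$, the number $|Z\cap Z'|$ counts common elements with multiplicity. Throughout, $1\le t<r\le n$, $\ell\ge1$, and $g=r-t$ is the *gap*.

**Definition 1.1.** A *perfectly anonymous $(t,r,n)$ scheme* for $\ell$-bit secrets assigns to each $s\in\{0,1\}^\ell$ a distribution on $\Sigma^n$. The words in its support are the *sharings* of $s$. We require the following.

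1. For every $s$, the distribution is $t$-wise uniform.
2. There is a function on multisets of size $r$ that returns $s$ on any $r$ shares of any sharing of $s$.

The *share size* is $\log|\Sigma|$. The scheme is *linear* if the secrets and $\Sigma$ are vector spaces over a finite field, and the sharing is a linear function of the secret and a uniformly random vector.

This is the notion used in [Con24]. The second requirement says exactly that sharings of different secrets, viewed as multisets, have fewer than $r$ common elements.

Our algorithms toss coins of rational bias. Fair coins simulate these exactly in expected polynomial time.

### 1.2 Previous results

Reconstruction without identities, with no uniformity requirement, goes back to Stinson and Vanstone [SV88]; see also [BS97]. The scheme of [EBG+24] hands out pairs $(x,f(x))$ at random points $x$. It is efficient, but collisions between the points violate both requirements of Definition 1.1. The two results closest to ours use Reed–Solomon codes.

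**Theorem 1.2 ([Con24]).** If $2t+1\le n$, there is a linear perfectly anonymous $(t,2t+1,n)$ scheme whose secrets and shares are elements of a field of size $n^{O(t)}$.

**Theorem 1.3 ([ZSZG26]).** Fix $R,\varepsilon>0$ with $2R+\varepsilon<1$, and let $t+1=Rn$. There is a linear perfectly anonymous $(t,2t+1+\varepsilon n,n)$ scheme whose secrets and shares are elements of a field of size $n^{O_{R,\varepsilon}(1)}$.

Both theorems are existential, and the explicit variants in [Con24] need much larger fields. Efficient reconstruction is given in [ZSZG26] for $t=1$ only. Con also lists the case $r=t+1$, raised in [BGI+25], as open.

### 1.3 Our results

Our first theorem gives an efficient scheme for every gap.

**Theorem 1.4.** For all $t<r\le n$ and $\ell$, there is an explicit perfectly anonymous $(t,r,n)$ scheme with share size
$$\frac{\ell}{g}+O\Big(\frac rg\log n\Big).$$
Sharing and reconstruction run in expected time $\mathrm{poly}(n,\ell)$. The expectation is over the dealer's coins, and the bound holds even if the $r$ parties are chosen after the shares are dealt.

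Thus, for any fixed $\varepsilon>0$, shares of $O(\log n)$ bits suffice when $r\ge(1+\varepsilon)t$, and they carry a secret of $g\log n$ bits. At $r=2t+1$ this improves the share size in Theorem 1.2 from $O(t\log n)$ to $O(\log n)$. For $r=t+1$ the shares have $\ell+O(t\log n)$ bits.

Our second theorem determines the optimal share size when the gap is linear.

**Theorem 1.5.** Let $\gamma>0$, $t\ge2$, $g\ge\gamma n$, $n-r\ge\gamma n$ and $\ell\le2^n$. The smallest share size $b^*$ of a perfectly anonymous $(t,r,n)$ scheme satisfies
$$-2\log\frac1\gamma-3\;\le\; b^*-\Big(\frac\ell g+\log n\Big)\;\le\;\frac{24}{\gamma}+2 .$$

In this range, ordinary ramp schemes need only $\ell/g+O(1)$ bits for short secrets, say $\ell=O(n)$ (see [CC06]). Perfect anonymity therefore costs the length of one index. Theorem 1.4 is optimal up to a constant factor in the same range.

The upper bound in Theorem 1.5 is not explicit. For sublinear gaps, our upper and lower bounds do not match.

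Finally, we show that the factor $2$ in earlier work is forced by linearity. The half-Singleton bound gives this for decoders that recover the whole codeword. As noted in [Con24], it does not cover decoders that recover only the secret.

**Theorem 1.6.** Every linear perfectly anonymous $(t,r,n)$ scheme with $r<n$ has $r\ge2t$.

### 1.4 Proof idea

Con, Shpilka and Tamo [CST22] needed to attach an index $S_i$ to a code symbol $c_i$ without writing the index down, since that would destroy linearity. They sent the pair $(c_i,S_ic_i)$, whose slope is the index. The slope is unreadable only when $c_i=0$, and they treated those few symbols as deletions.

We cannot write an index down either, since that would destroy uniformity. So we give party $i$ the pair
$$\big(u_i,\; w(\beta_i)+S_iu_i\big).$$
Here $\beta_i$ is the party's label, and $w$ is a random polynomial of degree less than $t$ that masks any $t$ pairs. The slope $S_i$ encodes both $\beta_i$ and one symbol of an encoding of the secret.

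The decoder guesses the slopes, subtracts them, and tests whether a low-degree polynomial remains. A wrong guess $S'_i$ leaves the term $(S_i-S_i')u_i$. It therefore passes only if $u$ lies in an affine subspace that is unlikely even after any $t$ coordinates of $u$ are fixed. A similar use of multiplication by a random element appears in algebraic manipulation detection codes [CDF+08].

These subspaces play the role of the event $c_i=0$. We cannot tolerate them, because reconstruction must never fail. We also cannot simply reject them, because that would bias the shares. We show how to sample outside them while keeping exact $t$-wise uniformity.

That sampler and the search over guesses both take exponential time. To avoid this, each share includes a random field element that almost always equals its label, as in [EBG+24]. The expensive steps then occur so rarely that the expected time is polynomial.

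The upper bound in Theorem 1.5 needs a separate argument, because trying all labelings costs too many bits. We choose random multisets that rarely overlap and weight them to be almost uniform. A local correction then makes them exactly uniform.

### 1.5 Organization of the paper

Section 2 gives the explicit scheme and proves Theorem 1.4. Section 3 proves Theorem 1.5, and Section 4 proves Theorem 1.6. Section 5 lists open questions.

## 2 Efficient Anonymous Schemes via Hidden Slopes

We begin with the sampler. We then build a scheme for secrets of $\Theta(r\log n)$ bits and extend it to all lengths.

### 2.1 Avoiding subspaces without biasing the shares

Let $\mathcal P$ be the set of pairs $(A,A')$ with $A\subseteq A'\subseteq[n]$ and $|A'|\le t$. Put $M=|\mathcal P|$. Listing $A'$ and marking the elements of $A$ shows that $M\le(2n+1)^t$.

**Lemma 2.1.** Let $L$ be a finite field, and let $H_1,\dots,H_m\subseteq L^n$ be given by systems of affine equations. Let $\eta=|L|^{-k}$ with $k\le n$, and assume $4Mm\eta\le1$. Suppose that, for uniform $u\in L^n$,
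$$\Pr[u\in H_j\mid u_A=y]\le\eta\qquad\text{for all } j,\ |A|\le t,\ y\in L^A .$$
Then there is a $t$-wise uniform distribution supported outside $H=\bigcup_jH_j$. It can be sampled in expected time $(M+m)\,\mathrm{poly}(n,\log|L|)$.

Repairing a distribution through its low-degree part is in the spirit of [AGM03]. Our sampler combines the von Neumann–Ulam method for linear equations [FL50] with the Karp–Luby estimator for unions [KL83].

*Proof.* For $\psi:L^n\to\mathbb R$, let $E_A\psi$ be its conditional expectation given $u_A$. Define
$$P=\sum_{|A'|\le t}D_{A'},\qquad D_{A'}=\sum_{A\subseteq A'}(-1)^{|A'\setminus A|}E_A .$$
Let $|R|\le t$, and recall that $E_RE_A=E_{R\cap A}$. If $A'\subseteq R$, then $E_RD_{A'}=D_{A'}$. Otherwise, fix $i\in A'\setminus R$; pairing $A$ with $A\triangle\{i\}$ gives $E_RD_{A'}=0$. By inclusion–exclusion,
$$E_RP=\sum_{A'\subseteq R}D_{A'}=E_R. \tag{1}$$

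Let $\mathrm{mult}(u)$ be the number of $j$ with $u\in H_j$. Consider the following randomized procedure $\mathsf{Weight}(u)$.

1. With probability $1-2Mm\eta$, return $1$.
2. Choose $(A,A')\in\mathcal P$ and $j\in[m]$ uniformly. Compute $\pi=(E_A1_{H_j})(u)$, which is at most $\eta$. With probability $1-\pi/\eta$, return $1$.
3. Choose $u'$ uniformly among the points of $H_j$ with $u'_A=u_A$, and return
$$1+(-1)^{|A'\setminus A|}\,\frac{\mathsf{Weight}(u')}{2\,\mathrm{mult}(u')}.$$

Each call recurses with probability at most $1/2$, so the procedure halts almost surely. By induction on the depth of the recursion, its value lies in $[0,2]$. Let $\phi(u)$ be the expected value. Averaging over the three steps gives
$$\phi=1+\sum_{(A,A')\in\mathcal P}(-1)^{|A'\setminus A|}\sum_{j}E_A\Big[\frac{1_{H_j}\,\phi}{\mathrm{mult}}\Big]=1+P(1_H\phi).$$
By (1), for every $|R|\le t$,
$$E_R\big[(1-1_H)\phi\big]=1+E_R[1_H\phi]-E_R[1_H\phi]=1 .$$
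Hence $(1-1_H)\phi$ is the density of a $t$-wise uniform distribution supported outside $H$.

To sample it, draw $u$ uniformly. If $u\notin H$, accept it with probability $\mathsf{Weight}(u)/2$. Repeat until some $u$ is accepted. Each round succeeds with probability exactly $1/2$, and the output has the required density.

Computing $\pi$ and sampling $u'$ are linear algebra. Computing $\mathrm{mult}$ takes $m$ membership tests. The recursion depth has a geometric tail, which gives the time bound. ∎

### 2.2 A scheme for short secrets

Let $q$ be the least power of two with $q\ge2n^2$, and set
$$a=\lceil12r/g\rceil,\qquad d=\lceil g/3\rceil,\qquad K=\mathbb F_{q^a},\qquad L=\mathbb F_{q^{2a}} .$$
Fix $\theta\in L\setminus K$ and distinct $\alpha_1,\dots,\alpha_n\in\mathbb F_q$. We will use the inequalities
$$2g/3\le g-d+1\le g. \tag{2}$$

The polynomials over $K$ of degree less than $d$ form an $\mathbb F_q$-space of dimension $ad\ge2r$. Fix a subspace $\mathcal M$ of dimension $2r$ and identify it with $\mathbb F_q^{2r}$. This is the space of secrets.

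Each share will be a triple $(x,u,v)\in K\times L^2$. A *labeling* of $r$ triples $(x_k,u_k,v_k)$ is a tuple of distinct elements $\beta'_k\in\{x_k,\alpha_1,\dots,\alpha_n\}$. Its *cost* is the number of $k$ with $\beta'_k\ne x_k$.

For a labeling $\beta'$ and $\sigma'\in\mathcal M$, we say that $(\beta',\sigma')$ *fits* if some $w'\in L[X]$ of degree less than $t$ satisfies
$$v_k-\big(\sigma'(\beta'_k)+\theta\beta'_k\big)u_k=w'(\beta'_k)\qquad\text{for all }k. \tag{3}$$

**Construction 2.2.** To share $\sigma\in\mathcal M$, proceed as follows.

1. Choose $x_1,\dots,x_n\in K$ uniformly and independently. Call party $i$ *displaced* if $x_i\in\{\alpha_1,\dots,\alpha_n,x_1,\dots,x_{i-1}\}$, and let $\kappa$ be the number of displaced parties. Set $\beta_i=\alpha_i$ if $i$ is displaced, and $\beta_i=x_i$ otherwise. The $\beta_i$ are distinct.
2. Set $S_i=\sigma(\beta_i)+\theta\beta_i$. Choose a uniform $w\in L[X]$ of degree less than $t$. For $u\in L^n$, write $v_i=w(\beta_i)+S_iu_i$.
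3. Choose $u$ according to one of two cases.
   - (a) If $2\kappa\le g-d$, choose a uniform monic $U\in L[X]$ of degree $t$, and set $u_i=U(\beta_i)$.
   - (b) Otherwise, consider every set $I$ of $r$ parties, every labeling $\beta'$ of their triples, and every $\sigma'\in\mathcal M\setminus\{\sigma\}$. Let $H_{I,\beta',\sigma'}$ be the set of $u$ for which $(\beta',\sigma')$ fits the triples of $I$. Use Lemma 2.1 to sample $u$ outside all these sets.
4. Give party $i$ the triple $(x_i,u_i,v_i)$.

**Algorithm 1 (reconstruction).** The input is a multiset of $r$ triples.

1. Go through the labelings $\beta'$ in order of increasing cost.
2. For each one, solve (3) as an $\mathbb F_q$-linear system in $(\sigma',w')$.
3. Output $\sigma'$ from the first solution found.

**Proposition 2.3.** Construction 2.2 with Algorithm 1 is a perfectly anonymous $(t,r,n)$ scheme with secrets in $\mathbb F_q^{2r}$ and share size $5a\log q$. Both run in expected time $\mathrm{poly}(n)$.

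*Proof.* We first check that Step 3(b) is well defined.

**Claim 2.4.** For every $x$ and $w$, the sets $H_{I,\beta',\sigma'}$ satisfy the hypotheses of Lemma 2.1 with $\eta=|L|^{-(g-d+1)}$. There are at most $q^{3r}$ of them.

*Proof of the claim.* The possible labelings depend only on $x$. Put $S'_i=\sigma'(\beta'_i)+\theta\beta'_i$. The pair $(\beta',\sigma')$ fits exactly when the values
$$y_i=w(\beta_i)+(S_i-S'_i)u_i,\qquad i\in I,$$
are the evaluations at $\beta'$ of a polynomial of degree less than $t$. This is an affine condition on $u$.

Since $1$ and $\theta$ are independent over $K$, the equality $S_i=S'_i$ forces $\beta'_i=\beta_i$ and $\sigma(\beta_i)=\sigma'(\beta_i)$. As $\sigma\ne\sigma'$, this happens for at most $d-1$ indices.

Let $|A|\le t$. There is then a set $F\subseteq I\setminus A$ of exactly $g-d+1$ indices with $S_i\ne S_i'$. Fix all coordinates of $u$ outside $F$. This fixes at least $r-g=t$ of the $y_i$, so at most one polynomial is consistent with them. The remaining values $y_i$, $i\in F$, are uniform and independent. They match that polynomial with probability at most $\eta$.

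The number of sets is at most $n^r(n+1)^rq^{2r}\le q^{3r}$. Also $M\le q^t$, and $\eta\le q^{-16r}$ by (2). Hence $4Mm\eta\le1$. ∎

*Uniformity.* Let $|A|=t$. In both cases of Step 3, the vector $u_A$ is uniform conditioned on $(x,w)$. Conditioned on $x$, the vector $(w(\beta_i))_{i\in A}$ is uniform. So, conditioned on $x$, the pairs $(u_i,w(\beta_i))$ for $i\in A$ are jointly uniform. The same holds for their bijective images $(u_i,v_i)$. Since $x_A$ is uniform, so are the shares of $A$.

*Correctness.* The true labels form a labeling of cost at most $\kappa$, and together with $\sigma$ they fit. So Algorithm 1 stops at a fitting pair $(\beta',\sigma')$ of cost at most $\kappa$.

In case (b), the choice of $u$ forces $\sigma'=\sigma$.

In case (a), the labeling $\beta'$ is correct in at least $r-2\kappa\ge t+d$ positions. By (3), the label at each such position is a root of
$$w-w'+(\sigma-\sigma')U .$$
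This polynomial has degree less than $t+d$, so it is zero. If $\sigma\ne\sigma'$, then $(\sigma-\sigma')U$ has degree at least $t$, whereas $w-w'$ has degree less than $t$. Hence $\sigma'=\sigma$.

*Running time.* Conditioned on the earlier $x_j$, each party is displaced with probability at most $2n/|K|$. For every integer $k\ge0$, therefore,
$$\Pr[\kappa\ge k]\le(2n^2/q^a)^k\le q^{-(a-1)k}. \tag{4}$$
By (2), case (b) requires $\kappa\ge g/3$. Since $a-1\ge11r/g$, it has probability at most $q^{-3r}$. Its expected cost is $q^{3r}\mathrm{poly}(n)$, by Lemma 2.1 and Claim 2.4. All other steps of the dealer take polynomial time.

For any choice of $r$ parties, Algorithm 1 examines at most $(1+n^2)^\kappa\le q^\kappa$ labelings. By (4), $\mathbb E[q^\kappa]\le2$. ∎

### 2.3 Proof of Theorem 1.4

We share a long secret by ordinary interpolation. Construction 2.2 then shares a short hint that tells the decoder how to label the long parts.

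**Construction 2.5.** Put $\Lambda=\lceil\ell/(g\log q)\rceil$, and write the secret as $g$ vectors $f_t,\dots,f_{r-1}\in\mathbb F_q^\Lambda$.

1. Choose $f_0,\dots,f_{t-1}\in\mathbb F_q^\Lambda$ uniformly, and set $z_i=\sum_{j<r}f_j\alpha_i^j$. Let $V=\mathrm{span}(f_0,\dots,f_{r-1})$.
2. Choose a linear map $h:V\to\mathbb F_q$ that is injective on the set $\{z_1,\dots,z_n\}$. A random map fails with probability at most $\binom n2/q<1/2$.
3. Define $\sigma\in\mathbb F_q^{2r}$ as follows. Its first half lists the values of $h$ on the reduced echelon basis of $V$, padded with zeros. Its second half is $(h(f_0),\dots,h(f_{r-1}))$.
4. Give party $i$ the vector $z_i$ and its share of $\sigma$ under Construction 2.2.

*Proof of Theorem 1.4.* Any $t$ of the $z_i$ are uniform. Conditioned on all the $z_i$ and on $\sigma$, any $t$ shares of $\sigma$ are uniform. So the scheme is $t$-wise uniform.

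Given $r$ shares, the decoder first recovers $\sigma$ by Algorithm 1. Any $r$ of the $z_i$ span $V$, because Vandermonde matrices are invertible. The decoder can therefore compute the reduced echelon basis of $V$, and hence $h$. It also computes $h(z_i)=\sum_jh(f_j)\alpha_i^j$ for every $i\in[n]$.

Next, it assigns distinct indices to the received vectors, giving each vector $z$ an index $i$ with $h(z_i)=h(z)$. The true indices show that this is possible, and a greedy choice finds such an assignment. By the injectivity of $h$, every such index satisfies $z_i=z$. Interpolation now recovers $f_0,\dots,f_{r-1}$.

The share size is
$$(\Lambda+5a)\log q\le\frac\ell g+(5a+1)\log q=\frac\ell g+O\Big(\frac rg\log n\Big).$$
The running times follow from Proposition 2.3. ∎

## 3 The Optimal Share Size

We now prove Theorem 1.5. Let $Q=|\Sigma|$, $N=n+t$ and $\varepsilon=2^{-2n-1}$.

Let $\mathcal U_k$ be the law of the multiset of $k$ independent uniform symbols. For a multiset $Z$, let $D(B\mid Z)$ be the probability that $t$ elements drawn from $Z$ without replacement form the multiset $B$. For a nonnegative measure $\nu$ on multisets of a fixed size, put
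$$\nu^\downarrow(B)=\sum_Z\nu(Z)D(B\mid Z).$$
Suppose $\mu$ is a measure on multisets of size $n$ with $\mu^\downarrow=\mathcal U_t$. Then $\mu$ has total mass $1$, and listing a sample from $\mu$ in random order gives a $t$-wise uniform word.

### 3.1 From almost uniform to uniform

The next lemma removes a small error by creating $t$ spare shares and choosing which ones to discard. Local corrections on $n+t$ points are a classical device in design theory [GJ73, Wil73]. They were used for fractional decompositions in [BKL+17].

**Lemma 3.1.** Let $\nu$ be a nonnegative measure on multisets of size $N$. Suppose that $|\nu^\downarrow(B)/\mathcal U_t(B)-1|\le\varepsilon$ for every multiset $B$ of size $t$. Then there is a distribution $\mu$ on multisets of size $n$ with $\mu^\downarrow=\mathcal U_t$, each of whose outcomes is contained in a multiset in the support of $\nu$.

*Proof.* Let $G$ be the matrix indexed by the $t$-subsets of $[N]$, with $G(A,R)=1$ if $A\cap R=\emptyset$ and $G(A,R)=0$ otherwise. This is the adjacency matrix of a Kneser graph. It is symmetric, its rows sum to $\binom nt$, and its eigenvalues are $(-1)^j\binom{n-j}{t-j}$ for $0\le j\le t$ [Lov79]. So $G$ is invertible, and $G^{-1}$ has operator norm at most $1$.

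Fix an ordering of each $Z$, and let $Z_A$ be the multiset at the positions in $A$. Define
$$\psi_Z(A)=\frac{\mathcal U_t(Z_A)}{\nu^\downarrow(Z_A)},\qquad \omega_Z=G^{-1}\psi_Z .$$
Every entry of $\psi_Z$ is within $2\varepsilon$ of $1$. Hence $\|\psi_Z-\mathbf 1\|_2\le2\varepsilon\cdot2^{N/2}\le2^{-n}$. It follows that every entry of $\omega_Z$ is at least $\binom nt^{-1}-2^{-n}\ge0$.

Let $\mu$ be the measure that, for each pair $(Z,R)$, places mass $\binom nt\binom Nt^{-1}\nu(Z)\,\omega_Z(R)$ on $Z_{[N]\setminus R}$. Then
$$\mu^\downarrow(B)=\binom Nt^{-1}\sum_Z\nu(Z)\sum_{A:\,Z_A=B}(G\omega_Z)(A)=\sum_Z\nu(Z)D(B\mid Z)\,\frac{\mathcal U_t(B)}{\nu^\downarrow(B)}=\mathcal U_t(B).\qquad∎$$

### 3.2 The upper bound

Set $\log Q=\lceil\ell/g+\log n+24n/g\rceil+1$ and $\lambda=N/Q$. Then $\lambda^g\le2^{-\ell-24n}$.

For a multiset $B$ of size $t$, let $C(\cdot\mid B)$ be the law of $B$ together with $n$ independent uniform symbols. We have
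$$\mathcal U_N(Z)\,D(B\mid Z)=\mathcal U_t(B)\,C(Z\mid B). \tag{5}$$
Indeed, both sides equal the probability that $N$ uniform symbols form $Z$ while the first $t$ of them form $B$.

Put $c(Z)=\sum_BC(Z\mid B)$. We say that $Z$ and $Z'$ *clash* if $|Z\cap Z'|\ge r$.

**Construction 3.2.** Let $T=2^{12n}$.

1. For every secret $s$ and every multiset $B$ of size $t$, draw $T$ multisets from $C(\cdot\mid B)$. These are the *blocks of $s$*. All draws are independent.
2. Keep a block of $s$ if it clashes with no block, kept or not, of any other secret.
3. Give each kept block $Z$ the weight $\mathcal U_N(Z)/(T\,c(Z))$. Let $\nu_s$ be the resulting measure on the kept blocks of $s$.

These weights are the usual ones of importance sampling. They ensure that even a very unlikely $B$, such as $t$ copies of one symbol, receives many small contributions.

**Proposition 3.3.** For all $t<r\le n$ and $\ell\le2^n$, there is a perfectly anonymous $(t,r,n)$ scheme with share size at most $\ell/g+\log n+24n/g+2$.

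*Proof.* We show that, with positive probability, every $\nu_s$ satisfies the hypothesis of Lemma 3.1. That lemma then gives a $t$-wise uniform distribution for each $s$. Kept blocks of different secrets do not clash, so any $r$ shares determine the secret.

We use two Chernoff bounds. Let $X$ be a sum of independent variables in $[0,\xi]$, with mean $\bar X$. Then
$$\Pr\big[|X-\bar X|\ge\delta\bar X\big]\le2e^{-\delta^2\bar X/(3\xi)}\quad(0<\delta\le1),\qquad \Pr[X\ge y]\le2^{-y/\xi}\quad(y\ge6\bar X).$$

**Claim 3.4.** Fix a multiset $Z'$ of size $N$, and let $p(B)$ be the probability that $Z\sim C(\cdot\mid B)$ clashes with $Z'$. Then $p(B)\le2^n\lambda^g$ for every $B$, and $\sum_Bp(B)\le2^{7n}\lambda^g$.

*Proof of the claim.* Let $j=|B\cap Z'|\le t$. A clash requires at least $r-j$ of the $n$ added symbols to occur in $Z'$. Hence $p(B)\le2^n\lambda^{r-j}\le2^n\lambda^g$.

For $k\le t$, the number of multisets of size $k$ is at most
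$$\frac{(2Q)^k}{k!}=\Big(\frac2\lambda\Big)^k\frac{N^k}{k!}\le\Big(\frac2\lambda\Big)^ke^N .$$
So at most $\binom Nj(2/\lambda)^{t-j}e^N$ multisets $B$ have $|B\cap Z'|=j$. Summing over $j$ and using $N\le 2n$ gives
$$\sum_Bp(B)\le2^N2^te^N2^n\lambda^g\le2^{7n}\lambda^g.\qquad∎$$

Fix a secret $s$ and a multiset $B_0$ of size $t$. Let $\rho$ be the probability that a fresh $Z\sim C(\cdot\mid B_0)$ clashes with some block of another secret. This is a random variable determined by the blocks of the other secrets.

By a union bound, $\rho$ is at most the sum, over those blocks $Z'$, of the probability that $Z$ clashes with $Z'$. The terms of this sum are independent. By the first part of Claim 3.4, each is at most $2^{-23n}$. To bound the mean, fix $Z$ and apply the second part with the roles of $Z$ and $Z'$ exchanged. The mean is at most
$$2^\ell\,T\,2^{7n}\lambda^g\le2^{-5n}\le\varepsilon/12 .$$
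Therefore $\Pr[\rho>\varepsilon/2]\le2^{-2^{21n-2}}$.

Now condition on the blocks of the other secrets, and assume $\rho\le\varepsilon/2$. By (5),
$$\frac{\nu_s^\downarrow(B_0)}{\mathcal U_t(B_0)}=\sum_{Z\text{ a block of }s}1[Z\text{ is kept}]\;\frac{C(Z\mid B_0)}{T\,c(Z)} .$$
The terms are independent and lie in $[0,1/T]$. Each multiset $Z$ is drawn $T\,c(Z)$ times in expectation, so the sum has mean $1-\rho$. It deviates from this mean by more than $\varepsilon/2$ with probability at most
$$2e^{-T\varepsilon^2/12}\le2e^{-2^{5n}}.$$

Finally, $\ell+t\log Q\le n2^n+26n^2\le2^{4n}$, so there are at most $2^{2^{4n}}$ pairs $(s,B_0)$. A union bound over these pairs completes the proof. ∎

### 3.3 The lower bound

The first bound below is a count of multisets, like the alphabet bound for codes in [ZSZG26]. The second uses uniformity.

**Proposition 3.5.** Every perfectly anonymous $(t,r,n)$ scheme satisfies $Q\ge g\,(2^{\ell/g}/e-1)$. If $t\ge2$, it also satisfies $Q\ge(n-r+1)^2/n$.

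*Proof.* Fix $y\in\Sigma^t$. By uniformity, every secret has a sharing that begins with $y$. The multiset of the next $g$ shares then determines the secret. Hence
$$2^\ell\le\binom{Q+g-1}{g}\le\Big(\frac{e(Q+g)}g\Big)^g,$$
which is the first bound.

Now let $t\ge2$. The number of occurrences of a given symbol in a random sharing has mean $n/Q$ and, by pairwise independence, variance at most $n/Q$. So the expected $\ell_1$-distance between the histogram of the sharing and the flat histogram is at most $\sqrt{Qn}$.

Two different secrets therefore have sharings whose histograms are at distance at most $2\sqrt{Qn}$. These sharings have at least $n-\sqrt{Qn}$ common elements. This number must be at most $r-1$, which gives the second bound. ∎

### 3.4 Proof of Theorem 1.5

The upper bound is Proposition 3.3 with $n/g\le1/\gamma$.

For the lower bound, suppose first that $\ell\ge3g$. The first part of Proposition 3.5 gives $Q\ge g\,2^{\ell/g}/5$, and so
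$$\log Q\ge\ell/g+\log n-\log(1/\gamma)-3 .$$
If $\ell<3g$, the second part gives
$$\log Q\ge\log n-2\log(1/\gamma)\ge\ell/g+\log n-2\log(1/\gamma)-3.\qquad∎$$

## 4 Linear Schemes

*Proof of Theorem 1.6.* Suppose that $r<n$ and $t<r<2t$. Put $k=r-t+1\le t$, and consider the two sequences of $r$ parties
$$I=(1,\dots,r),\qquad J=(1,\dots,k,\;k+2,\dots,r+1).$$
Let $\mathcal C$ be the vector space of sharings of $0$, and let $\mathcal C_I,\mathcal C_J\subseteq\Sigma^r$ be its projections. We claim that $\mathcal C_I+\mathcal C_J=\Sigma^r$.

Let $\varphi=(\varphi_1,\dots,\varphi_r)$ be a linear functional on $\Sigma^r$ that vanishes on both projections. For every $y\in\mathcal C$,
$$0=\varphi(y_I)-\varphi(y_J)=\sum_{i=k+1}^{r}\varphi_i(y_i-y_{i+1}).$$
This identity involves only the $t$ coordinates $k+1,\dots,r+1$, and these take all possible values on $\mathcal C$. So $\varphi_{k+1}=0$, and then successively $\varphi_{k+2}=\dots=\varphi_r=0$. Thus $\varphi$ depends only on the first $k\le t$ coordinates. These also take all possible values, so $\varphi=0$. This proves the claim.

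Now take a sharing $y^*$ of a nonzero secret, and write $y^*_J=y_I+y'_J$ with $y,y'\in\mathcal C$. Then $y^*-y'$ is a sharing of the same nonzero secret. Its shares at $J$ equal the shares at $I$ of $y$, which is a sharing of $0$. This contradicts Definition 1.1. ∎

## 5 Open questions

Theorem 1.5 settles the share size when the gap and $n-r$ are linear in $n$, but small gaps remain open. For a one-bit secret with $r=t+1=n/2$, Propositions 3.3 and 3.5 place the optimum between $\log n-O(1)$ and $O(n)$. We do not know which bound is closer to the truth.

It would also be interesting to attain the bound of Theorem 1.5 with an explicit scheme, and to make reconstruction in Theorem 1.4 polynomial in the worst case.
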